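\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
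\DeclareMathOperator{\germ}{germ}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\area}{ar}

\begin{document}

\title{Integrating local Lie groups via \'etale Lie 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every local Lie group modeled on a locally convex space is the germ of a 2-connected \'etale Lie 2-group. This 2-group is unique up to equivalence and is presented by a crossed module of Lie groups. Consequently, a locally convex Lie algebra integrates to an \'etale Lie 2-group if and only if it integrates to a local Lie group. This removes both hypotheses on the center from Wockel and Zhu's version of Lie's Third Theorem, and it replaces local exponentiality by a necessary and sufficient condition.

We also prove Lie's Second Theorem in this setting and classify the central extensions of a simply connected Lie group by the \'etale Lie 2-groups $[A\to\fz]$.
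\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Lie's Third Theorem has a local and a global half. The local half attaches a local Lie group to a Lie algebra. It holds for Banach--Lie algebras and, by definition, for the larger class of locally exponential Lie algebras \cite{Nee06}. The global half enlarges the local group to a Lie group. Van Est and Korthagen \cite{EK64} found that this can fail already for Banach--Lie algebras. The reason is that a central extension may have a non-discrete group of periods \cite{Nee02}.

Several kinds of generalized groups have been used to repair the global half. Wockel \cite{Woc11} integrated every Mackey-complete locally exponential Lie algebra to a 2-group which is smooth near the identity. Wockel and Zhu \cite{WZ} obtained a globally smooth object, an \'etale Lie 2-group, for every locally exponential Lie algebra whose center is \emph{complemented} and \emph{Mackey-complete}. More recently, Belti\c t\u a and Pelletier \cite{BP23} integrated all Banach--Lie algebras to H-groups, which are group objects among quotients of Banach manifolds by free pseudogroups. For Lie algebroids of finite rank a fuller theory is available. They integrate to \'etale stacky groupoids \cite{TZ06}, and Zhu \cite{Zhu07,Zhu08} showed that the universal integration has 2-connected source fibers, satisfies Lie's Second Theorem and can be recovered from a local groupoid by Kan replacement. Trentinaglia and Zhu \cite{TrZ} deduced that finite-dimensional connected \'etale Lie 2-groups are equivalent to crossed modules.

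In this article we show that, for the \'etale Lie 2-groups of \cite{WZ}, the global half of Lie theory holds on arbitrary locally convex spaces. No completeness, splitting, regularity or exponential function is needed.

Here is the idea. The hypotheses in \cite{WZ} arise because $\fg$ is written as a central extension of $\fg/\fz(\fg)$ and the resulting cocycle is integrated. We instead write a local Lie group $U$ as the quotient of its local group of paths by its local group of loops. The logarithmic derivative embeds both into an abstract group, so both enlarge to Lie groups, and these form a crossed module. Conversely, the paths and loops in any \'etale Lie 2-group form Lie groups. Questions about morphisms of stacks thereby reduce to the monodromy principle for Lie groups. The use of paths has a long history. \'Swierczkowski \cite{Swi71} proved that the path algebra of a Banach--Lie algebra is enlargeable, paths underlie the approaches to Lie's Third Theorem in \cite[\S1.14]{DK00} and \cite{BR08}, and the crossed module of loops and paths in a global Lie group appears in \cite{BCSS07} and \cite[\S5]{WZ}.

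Section \ref{sec:germs} recalls how an \'etale Lie 2-group $\cH$ determines a germ of a local Lie group $\germ(\cH)$ and thus a Lie algebra $L(\cH)$. Section \ref{sec:paths} contains the two path constructions. In Section \ref{sec:lie} we derive the main results from them.

\begin{nntheorem}
Every local Lie group is the germ of a 2-connected \'etale Lie 2-group, which is equivalent to a crossed module of Lie groups. Hence a locally convex Lie algebra is the Lie algebra of an \'etale Lie 2-group if and only if it is the Lie algebra of a local Lie group. In particular, this holds for every locally exponential Lie algebra.
\end{nntheorem}

The remaining condition cannot be omitted, even for nuclear Fr\'echet--Lie algebras (Example \ref{ex:formal}). We do not give an intrinsic test for it. The integration is unique and functorial:

\begin{nntheorem}
If $\cG$ and $\cH$ are \'etale Lie 2-groups and $\cG$ is 2-connected, then each morphism $\germ(\cG)\to\germ(\cH)$ comes from a morphism $\cG\to\cH$, unique up to a unique 2-morphism. Thus 2-connected \'etale Lie 2-groups are equivalent to germs of local Lie groups, and the locally exponential ones among them are equivalent to locally exponential Lie algebras.
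\end{nntheorem}

Section \ref{sec:ext} treats the other theorem of \cite{WZ}. It says that a continuous cocycle $\omega$ on the Lie algebra of a 1-connected Lie group $G$ comes from some central extension of $G$ by $[\pi_2(G)\xrightarrow{\per_\omega}\fz]$. We determine all such extensions, for all discrete coefficient groups.

\begin{nntheorem}
Let $G$ be a 1-connected Lie group with Lie algebra $\fg$, let $\fz$ be a Mackey-complete locally convex space, and let $\mu\colon A\to\fz$ be a homomorphism from a discrete abelian group. Then there is a bijection
\[
\Ext(G,[A\xrightarrow{\mu}\fz])\;\cong\;\bigl\{([\omega],\chi)\in H^2_c(\fg,\fz)\times\Hom(\pi_2(G),A)\;:\;\mu\circ\chi=\per_\omega\bigr\}
\]
whose first component is differentiation.
\end{nntheorem}

We also decide which cocycles integrate when $G$ is only connected (Theorem \ref{thm:flux}). An appendix lists the facts from locally convex calculus that we use.

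\section*{Conventions}

As in \cite{WZ}, manifolds are Hausdorff and modeled on locally convex spaces, and no countability is required. A \emph{Lie 2-group} is a group object in the bicategory of Lie groupoids, generalized morphisms and 2-morphisms. A Lie groupoid is \emph{\'etale} if its source map is a local diffeomorphism. We call a Lie 2-group \'etale if its groupoid is equivalent to an \'etale one. A group structure can be transported along an equivalence, so we may always assume that the groupoid itself is \'etale, which is the definition in \cite{WZ}.

We write $I=[0,1]$, and ``$n$-connected'' includes ``connected''. The labels (A1)--(A5) refer to the appendix.

\section{\'Etale Lie 2-groups and their germs}\label{sec:germs}

\subsection{Lie 2-groups as stacks}

Let $\cH=(H_1\rightrightarrows H_0)$ be a Lie groupoid. For a manifold $S$, possibly with boundary, let $\cH(S)$ be the groupoid of smooth $\cH$-valued \v Cech cocycles on open covers of $S$. Smooth maps $S\to H_0$ are objects of $\cH(S)$, and each object is locally isomorphic to such a map. The isomorphisms between two such maps are the smooth maps $S\to H_1$ with the appropriate source and target.

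Passing from $\cH$ to the stack $M\mapsto\cH(M)$ on manifolds preserves products. It identifies generalized morphisms and their 2-morphisms with those of stacks (see \cite{Pro96} and \cite[Appendix B]{WZ}). For a Lie 2-group, each $\cH(S)$ is therefore a monoidal groupoid with weakly invertible objects, compatibly with pull-backs. A morphism of Lie 2-groups is a monoidal morphism of stacks. It is an equivalence if it is fully faithful and locally essentially surjective. We represent the unit object by a point $e\in H_0$ and also write $e$ for constant maps with this value.

\begin{lemma}\label{lem:rigid}
Let $\cH$ be an \'etale Lie groupoid and $e\in H_0$.
\begin{itemize}
\item[a)] Let $S$ be connected. If one value of a continuous map $S\to H_1$ is an identity arrow, then all its values are. Hence two isomorphisms $x\to y$ in $\cH(S)$ are equal if they agree at one point.
\item[b)] Let $x\in\cH(S)$, let $m\in S$ and let $\theta\colon e\to x(m)$ be an isomorphism. Near $m$ there are a smooth map $f$ to $H_0$ and an isomorphism $\Theta\colon f\to x$ with $f(m)=e$ and $\Theta(m)=\theta$. The germ of $(f,\Theta)$ at $m$ is unique.
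\end{itemize}
\end{lemma}

\begin{proof}
a) The identity arrows are open in $H_1$, because they form the image of a section of a local diffeomorphism. They are closed because $H_1$ is Hausdorff. An automorphism of $x$ is locally a map to $H_1$, so the set of points where it is the identity is open and closed.

b) We may assume that $x$ is a map to $H_0$. Let $\varsigma$ be a local section of the target map through $\theta$. Put $\Theta=\varsigma\circ x$ and let $f$ be its source. Uniqueness follows from a), applied to $\Theta'^{-1}\Theta$.
\end{proof}

\subsection{The germ functor}

A \emph{Lie group germ} is a group object in the category of germs of pointed manifolds. Equivalently, it is a local Lie group, considered up to shrinking. We use the same letter for a germ and for a sufficiently small representative.

Let $\cH$ be an \'etale Lie 2-group and $(M,m)$ a pointed manifold. Consider germs at $m$ of \emph{pointed objects}, that is, of pairs $(x,\theta)$ as in Lemma \ref{lem:rigid}\,b). They are multiplied using the multiplication of $\cH$ and the unit constraint $e\to e\cdot e$. A weak inverse of $x$ inherits a pointing from $\theta$, so the isomorphism classes of these germs form a group. By the lemma, this group is the set of germs of smooth maps $(M,m)\to(H_0,e)$, naturally in $(M,m)$.

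The Yoneda lemma now makes $(H_0,e)$ a Lie group germ, which we call $\germ(\cH)$. In the same way a morphism $F$ of \'etale Lie 2-groups induces a morphism $f=\germ(F)$, and 2-isomorphic morphisms induce the same one. If $\iota\in\cH(H_0)$ denotes the identity map, then the product $uv$ and the map $f$ are characterized by the existence of pointed isomorphisms
\begin{equation}\label{eq:iota}
\iota(uv)\cong\iota(u)\cdot\iota(v),\qquad \iota(f(u))\cong F(\iota(u))
\end{equation}
near the base points. This is the local group of \cite[\S4.1]{WZ}, and $L(\cH)$ is by definition its Lie algebra.

\subsection{Crossed modules}

A \emph{crossed module} is a morphism $\tau\colon N\to P$ of Lie groups with a smooth action of $P$ on $N$ by automorphisms, such that $\tau(p.n)=p\tau(n)p^{-1}$ and $\tau(n).n'=nn'n^{-1}$. It defines a strict Lie 2-group $[N\to P]=(N\rtimes P\rightrightarrows P)$, in which $(n,p)$ is an arrow from $p$ to $\tau(n)p$.

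The homotopy groups of a Lie groupoid are those of its classifying space. They are invariant under equivalence, and for an action groupoid they are those of the Borel construction \cite{Noo12}. Hence, if $P$ is contractible, then $[N\to P]$ is connected and
\begin{equation}\label{eq:pi}
\pi_k([N\to P])\cong\pi_{k-1}(N)\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{lem:slice}
Let $\tau\colon N\to P$ be a crossed module and $\sigma\colon(V,e)\to(P,1)$ a smooth map such that $(n,v)\mapsto\tau(n)\sigma(v)$ is a local diffeomorphism at $(1,e)$. Then $[N\to P]$ is \'etale. Its germ is $(V,e)$, with the multiplication for which
\[
\pr\colon(P,1)\to(V,e),\qquad\tau(n)\sigma(v)\mapsto v\quad(n\text{ near }1),
\]
is a morphism of germs.
\end{lemma}

\begin{proof}
After shrinking $V$, the map in the statement is a local diffeomorphism at each $(1,v)$, and by translation everywhere. Let $X=\coprod_{p\in P}V$ and let $j\colon X\to P$ be $v\mapsto\sigma(v)p$ on the copy with index $p$. Then
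\[
\rho\colon N\times X\to P,\qquad(n,x)\mapsto\tau(n)j(x),
\]
is a surjective local diffeomorphism. Its pull-back along $j$ is the Hausdorff manifold
\[
X_1=\{(x',n,x)\in X\times N\times X: j(x')=\tau(n)j(x)\},
\]
and the projection to $x'$ is a local diffeomorphism. So is the projection to $x$, because $(x',n,x)\mapsto(x,n^{-1},x')$ is a smooth involution. Thus $X_1\rightrightarrows X$ is an \'etale Lie groupoid. The functor to $[N\to P]$ induced by $j$ is fully faithful by construction, and it is a weak equivalence since $\rho$ is a surjective submersion.

For $u,v$ near $e$ write $\sigma(u)\sigma(v)=\tau(n(u,v))\sigma(w(u,v))$ with smooth maps $n,w$ and $n(e,e)=1$. Then $n$ is a pointed isomorphism as in \eqref{eq:iota}, so $w(u,v)=uv$. Finally, $\pr$ is multiplicative because
\[
\tau(n_1)\sigma(u)\,\tau(n_2)\sigma(v)=\tau\bigl(n_1\,(\sigma(u).n_2)\,n(u,v)\bigr)\,\sigma(uv).\qedhere
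\]
\end{proof}

\begin{remark}\label{rem:conj}
In this situation $V$ is the quotient of the germ of $P$ by the germ of $N$. Conjugation therefore defines an action of the group $P$ on the germ $V$. An element $p$ near $1$ acts by conjugation with $\pr(p)$. The subgroup $\tau(N)$ acts trivially, since $\tau(n)p\tau(n)^{-1}=\tau(n\,(p.n^{-1}))\,p$ and $n\,(p.n^{-1})$ tends to $1$ as $p\to1$.
\end{remark}

\begin{lemma}\label{lem:action}
\begin{itemize}
\item[a)] Let a Lie group $P$ act on a Lie group $N$ by smooth automorphisms. Suppose that the action is smooth near $(1,1)$ and that each orbit map $p\mapsto p.n$ is smooth near $1$. Then the action is smooth. If $N$ is connected, the second hypothesis follows from the first.
\item[b)] Let $\tau\colon N\to P$ and $\tau'\colon N'\to P'$ be crossed modules with $P$ connected and $\ker\tau'$ discrete. If $\phi\colon N\to N'$ and $\psi\colon P\to P'$ are morphisms of Lie groups with $\tau'\phi=\psi\tau$, then $\phi(p.n)=\psi(p).\phi(n)$.
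\end{itemize}
\end{lemma}

\begin{proof}
a) Use $(p_0p).(n_0n)=p_0.((p.n_0)(p.n))$. For the last claim, note that the elements whose orbit map is smooth near $1$ form a subgroup.

b) For fixed $n$, the quotient of the two sides is a continuous map $P\to\ker\tau'$ which is trivial at $1$.
\end{proof}

\section{Path group constructions}\label{sec:paths}

This section contains the two constructions on which all our results rest.

\subsection{Paths in a local Lie group}

Let $U$ be a Lie group germ with Lie algebra $\fg$. We represent it on a convex open neighborhood of $e=0$ in $\fg$ and put
\[
PU=\{\gamma\in C^\infty(I,U):\gamma(0)=e\},\qquad\Omega U=\{\gamma\in PU:\gamma(1)=e\}.
\]
By (A3), $P$ and $\Omega$ are product-preserving functors on germs of pointed manifolds. So $PU$ and $\Omega U$ are Lie group germs under pointwise multiplication. Let $\sigma(u)\in PU$ be the path $t\mapsto tu$. Then
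\begin{equation}\label{eq:split}
\Omega U\times U\to PU,\qquad(\lambda,u)\mapsto\lambda\cdot\sigma(u),
\end{equation}
is an isomorphism of germs of manifolds, with inverse $\gamma\mapsto(\gamma\cdot\sigma(\gamma(1))^{-1},\gamma(1))$.

We say that a crossed module $\tau\colon N\to P$ is \emph{of type $U$} if the germ of $\tau$ is identified with the inclusion $\Omega U\to PU$.

\begin{lemma}\label{lem:type}
A crossed module of type $U$ defines an \'etale Lie 2-group with germ $U$. Let $f\colon U\to U'$ be a morphism of germs. A morphism between crossed modules of types $U$ and $U'$ whose components have the germs $\Omega f$ and $Pf$ induces $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, Lemma \ref{lem:slice} applies, and $\pr$ is evaluation at $1$. The morphism in the second claim induces $u\mapsto\pr'(f\circ\sigma(u))=f(u)$.
\end{proof}

\begin{proposition}\label{prop:enlarge}
For every Lie group germ $U$ there is a crossed module $\tau\colon N_U\to P_U$ of type $U$ in which $N_U$ and $P_U$ are 1-connected.
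\end{proposition}

\begin{proof}
Let $\Gamma$ be the abstract group of all maps $I\to\fg\rtimes\mathrm{GL}(\fg)$, and let $V\subseteq U$ be a small symmetric identity neighborhood. Define
\[
\kappa\colon PV\to\Gamma,\qquad\kappa(\gamma)(t)=\bigl(\gamma'(t)\gamma(t)^{-1},\,\Ad(\gamma(t))\bigr).
\]
By the product rule in (A4), $\kappa$ is multiplicative. It is injective, because a path starting at $e$ is determined by its logarithmic derivative. For $\gamma$ in a smaller symmetric identity neighborhood $PV'$ and $\eta$ near $e$ we have $\kappa(\gamma)\kappa(\eta)\kappa(\gamma)^{-1}=\kappa(\gamma\eta\gamma^{-1})$. By (A1), the subgroup generated by $\kappa(PV')$ is a Lie group with germ $PU$. Let $P_U$ be the universal covering group of its identity component. Restricting $\kappa$ to loops, we obtain in the same way a 1-connected Lie group $N_U$ with germ $\Omega U$.

By (A2), the inclusion $\Omega U\to PU$ extends to a morphism $\tau\colon N_U\to P_U$, which is injective near $1$. Consider those $p\in P_U$ for which conjugation by $p$ restricts to an automorphism of the germ $\Omega U$. They form a subgroup. It contains an identity neighborhood, since a pointwise conjugate of a loop is a loop, and so it is all of $P_U$. By (A2), each of these automorphisms extends uniquely to $N_U$. This defines an action of $P_U$ on $N_U$ by smooth automorphisms.

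For $p$ near $1$, pointwise conjugation is multiplicative on a connected symmetric identity neighborhood of $N_U$ which does not depend on $p$. By (A2), it agrees with the action there. So the action is smooth near $(1,1)$, and by Lemma \ref{lem:action}\,a) it is smooth.

For fixed $p$, the morphisms $n\mapsto\tau(p.n)$ and $n\mapsto p\tau(n)p^{-1}$ have the same germ, so they agree. For fixed $n$, the automorphisms $n'\mapsto\tau(n).n'$ and $n'\mapsto nn'n^{-1}$ then have the same composite with $\tau$. As $\tau$ is injective near $1$, they have the same germ and agree as well.
\end{proof}

We write $\Pi_2(U)=[N_U\to P_U]$. If $U$ is the germ of a 1-connected Lie group $G$, this is the 2-connected cover $\Pi_2^\infty(G)$ of \cite[\S5]{WZ}.

\subsection{Paths in an \'etale Lie 2-group}

Let $\cH$ be an \'etale Lie 2-group with germ $U$, represented on an open subset of $H_0$. For a manifold $M$ without boundary and $x\in\cH(M\times I)$, let $x_t\in\cH(M)$ be the restriction to $M\times\{t\}$. An $M$-family of \emph{paths} is a pair $(x,a)$ with an isomorphism $a\colon e\to x_0$. An $M$-family of \emph{loops} is a triple $(x,a,b)$ with, in addition, an isomorphism $b\colon e\to x_1$. Isomorphisms of families are required to respect $a$ and $b$.

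By Lemma \ref{lem:rigid}\,a), families have no non-trivial automorphisms. Their isomorphism classes therefore form sheaves $M\mapsto\bP(M)$ and $M\mapsto\bO(M)$. As for pointed objects, the multiplication of $\cH$ makes these sheaves of groups.

\begin{proposition}\label{prop:paths}
The sheaves $\bP$ and $\bO$ are represented by Lie groups $P\cH$ and $\Omega\cH$ with germs $PU$ and $\Omega U$. The group $P\cH$ is contractible.
\end{proposition}

\begin{proof}
By (A3), a smooth map $f\colon M\to PU$ is the same as a smooth map $M\times I\to U$ which equals $e$ on $M\times\{0\}$. It thus defines $\kappa(f)=(f,\id_e)\in\bP(M)$. We establish three properties of $\kappa$.

\emph{(i) $\kappa$ is injective on points.} An isomorphism $\kappa(\gamma)\to\kappa(\eta)$ is a path in $H_1$ which starts at $\id_e$. It consists of identity arrows by Lemma \ref{lem:rigid}\,a), so $\gamma=\eta$.

\emph{(ii) $\kappa(\gamma\eta)=\kappa(\gamma)\kappa(\eta)$ for $\gamma,\eta$ near $e$.} Pull back the first isomorphism in \eqref{eq:iota} along $(\gamma,\eta)$. Since that isomorphism is pointed, the result is an isomorphism of paths.

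\emph{(iii) If $\xi\in\bP(M)$ is trivial at $m\in M$, then $\xi=\kappa(f)$ near $m$ for a smooth map $f$ with $f(m)=e$.} Write $\xi=(x,a)$. By assumption there is an isomorphism $\theta\colon e\to x|_{\{m\}\times I}$ with $\theta(0)=a(m)$. For $t\in I$, Lemma \ref{lem:rigid}\,b) gives a map $f_t$ to $H_0$ and an isomorphism $\Theta_t\colon f_t\to x$ with $\Theta_t(m,t)=\theta(t)$. They are defined on an open neighborhood $M_t\times J_t$ of $(m,t)$, where $J_t$ is an interval. Applying Lemma \ref{lem:rigid}\,a) to $\Theta_t^{-1}\theta$, we get $f_t=e$ and $\Theta_t=\theta$ on all of $\{m\}\times J_t$.

Cover $I$ by finitely many $J_t$, and let $M'$ be a connected open neighborhood of $m$ contained in the corresponding $M_t$. Each non-empty overlap $M'\times(J_s\cap J_t)$ is connected and meets $\{m\}\times I$, so $\Theta_s^{-1}\Theta_t$ consists of identity arrows there. The pairs $(f_t,\Theta_t)$ thus glue to a map $f\colon M'\times I\to H_0$ and an isomorphism $\Theta\colon f\to x$. On $M'\times\{0\}$, the map $\Theta^{-1}a$ is an identity arrow at $m$, hence everywhere. So $f=e$ and $\Theta=a$ there. Since $I$ is compact, $f$ takes values in $U$ after we shrink $M'$. This proves (iii).

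Let $P\cH$ be the group $\bP(\mathrm{pt})$. For $g\in P\cH$, property (iii) applies to $g\kappa(\id)g^{-1}\in\bP(PU)$ and shows that conjugation by $g$ is smooth near the identity. By (i), (ii) and (A1), $P\cH$ is a Lie group with germ $PU$.

For $\xi\in\bP(M)$, the map $m\mapsto\xi(m)$ is smooth, by (iii) applied to $\xi\cdot\xi(m)^{-1}$. We obtain a morphism of sheaves of groups $\bP\to C^\infty(\,\cdot\,,P\cH)$. Its kernel is trivial by (iii) and (i). It is locally surjective, because each smooth map to $P\cH$ is locally of the form $\kappa(f)g$. Hence it is an isomorphism.

The proof for $\bO$ is the same. In (iii) one also has $\theta(1)=b(m)$, and the argument used for $a$ gives $f=e$ and $\Theta=b$ on $M'\times\{1\}$.

Finally, choose a smooth map $\ell\colon\R\to I$ with $\ell(0)=0$ and $\ell(1)=1$. Pull back the universal family on $P\cH\times I$ along $(p,s,t)\mapsto(p,\ell(s)t)$. The result is a smooth map $P\cH\times\R\to P\cH$ which is constant for $s=0$ and the identity for $s=1$.
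\end{proof}

The next theorem is an infinite-dimensional counterpart of the strictification theorem in \cite{TrZ}.

\begin{theorem}\label{thm:strict}
Forgetting $b$ defines a crossed module $\tau\colon\Omega\cH\to P\cH$ of type $U$. Put $\cH^\flat=[\Omega\cH\to P\cH]$.
\begin{itemize}
\item[a)] Evaluation at $1$ extends to a morphism $\varepsilon\colon\cH^\flat\to\cH$ which induces the identity of $U$. If $\cH$ is connected, then $\varepsilon$ is an equivalence.
\item[b)] A morphism $F\colon\cG\to\cH$ with germ $f$ induces, functorially, a morphism $F^\flat=(\Omega F,PF)$ of crossed modules with germs $(\Omega f,Pf)$. It depends only on the 2-isomorphism class of $F$, and $\varepsilon\circ F^\flat\cong F\circ\varepsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathbf Q(M)$ be the monoidal groupoid whose objects are the $M$-families of paths and whose arrows $(x,a)\to(x',a')$ are the isomorphisms $x_1\to x_1'$ in $\cH(M)$. By definition, $\ev\colon(x,a)\mapsto x_1$ is a fully faithful monoidal functor $\mathbf Q(M)\to\cH(M)$.

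Isomorphic families are uniquely isomorphic. Identifying them therefore gives a monoidal equivalence from $\mathbf Q(M)$ to a groupoid in groups $\bR(M)\rightrightarrows\bP(M)$, naturally in $M$. The kernel of its source map is $\bO(M)$, and on this kernel the target map forgets $b$. Every groupoid in groups is the action groupoid of the crossed module formed by the kernel of the source map and the target map \cite{BS76}. By Proposition \ref{prop:paths} and the Yoneda lemma, we obtain a crossed module of Lie groups $\Omega\cH\to P\cH$. The construction of $\kappa$ shows that it is of type $U$. The stackification of $\mathbf Q$ is $\cH^\flat$, so $\ev$ induces a fully faithful morphism $\varepsilon$. It induces the identity of $U$ because $\ev(\kappa(\sigma(u)))=\iota(u)$.

Let $|\cH|$ be the group of isomorphism classes in $\cH(\mathrm{pt})$, and let $E\subseteq|\cH|$ be the image of $P\cH$. For $y\in\cH(M)$ and $m\in M$, Lemma \ref{lem:rigid}\,b) gives a smooth map $h$ to $U$ with $y\cdot y(m)^{-1}\cong\iota(h)$ near $m$. Thus
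\begin{equation}\label{eq:locsurj}
y\cong\ev(\kappa(\sigma\circ h))\cdot y(m)\quad\text{near }m.
\end{equation}
Taking $y=\iota$, we see that the cosets of $E$ are open in the orbit space $|\cH|$. If $\cH$ is connected, this forces $E=|\cH|$. Then \eqref{eq:locsurj} shows that $\varepsilon$ is locally essentially surjective, which proves a).

A morphism $F$ sends families to families. It induces monoidal functors between the groupoids $\mathbf Q(M)$ which commute with $\ev$ up to a canonical monoidal isomorphism. This gives $F^\flat$ and $\varepsilon\circ F^\flat\cong F\circ\varepsilon$. A 2-morphism $F\Rightarrow F'$ gives isomorphisms between the image families. The germs of $PF$ and $\Omega F$ are found by pulling back the second isomorphism in \eqref{eq:iota} along paths.
\end{proof}

\section{Lie's Theorems}\label{sec:lie}

\subsection{Lie's Third Theorem}

Recall that $\fg$ is \emph{locally exponential} if it is the Lie algebra of a local Lie group, defined on a zero neighborhood in $\fg$, in which $(sx)\cdot(tx)=(s+t)x$ for all small $x$ and $|s|,|t|,|s+t|\le1$. We call such a germ \emph{exponential}.

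\begin{theorem}\label{thm:third}
For every Lie group germ $U$, the strict Lie 2-group $\Pi_2(U)$ is \'etale and 2-connected, and its germ is $U$. A locally convex Lie algebra is the Lie algebra of an \'etale Lie 2-group if and only if it is the Lie algebra of a local Lie group. In particular, every locally exponential Lie algebra is the Lie algebra of a 2-connected \'etale Lie 2-group.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:enlarge} and Lemma \ref{lem:type}, $\Pi_2(U)$ is \'etale with germ $U$. The Lie groups $P_U$ and $P\Pi_2(U)$ are 1-connected and have the same germ, so they are isomorphic by (A2). Hence $P_U$ is contractible by Proposition \ref{prop:paths}. Since $N_U$ is 1-connected, \eqref{eq:pi} shows that $\Pi_2(U)$ is 2-connected. Conversely, $L(\cH)$ is by definition the Lie algebra of the local Lie group $\germ(\cH)$.
\end{proof}

\begin{remark}
The strict model and the \'etale model of $\Pi_2(U)$ are equivalent groupoids, but in general they cannot be the same groupoid. If $N\rtimes P\rightrightarrows P$ is itself \'etale, then $N$ is discrete and $P$ is a Lie group with Lie algebra $L([N\to P])$. This is impossible for the Lie algebras of \cite{EK64}.
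\end{remark}

The following example rests on a classical property of formal vector fields. We give the argument to make clear that it uses no exponential function, which may fail to exist even on complete spaces \cite{HS26}.

\begin{example}\label{ex:formal}
The nuclear Fr\'echet--Lie algebra $\fg=\R[[x]]\partial_x$ is not the Lie algebra of any \'etale Lie 2-group.

Put $\fg_k=x^{k+1}\R[[x]]\partial_x$ for $k\ge-1$. We claim that $\fg_0$ is the only closed subalgebra of codimension one. Such a subalgebra $\mathfrak s$ is the kernel of a continuous functional, so it contains some $\fg_k$. If $\mathfrak s\neq\fg_0$, then $\mathfrak s$ contains some $v\notin\fg_0$. Since $[v,\fg_j]+\fg_j=\fg_{j-1}$ for $j\ge0$, descending induction gives $\mathfrak s=\fg$, a contradiction.

If $\fg$ were the Lie algebra of a local Lie group, each $\Ad(u)$ would therefore preserve $\fg_0$. Differentiating in $u$ would give $[\fg,\fg_0]\subseteq\fg_0$. But $[\partial_x,x\partial_x]=\partial_x$.
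\end{example}

\subsection{Lie's Second Theorem}

\begin{theorem}\label{thm:second}
Let $\cG$ and $\cH$ be \'etale Lie 2-groups, with $\cG$ 2-connected. Every morphism $f\colon\germ(\cG)\to\germ(\cH)$ is the germ of a morphism $F\colon\cG\to\cH$. Between any two such $F$ there is exactly one 2-morphism.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:strict}, $\varepsilon\colon\cG^\flat\to\cG$ is an equivalence. The group $P\cG$ is contractible, and so $\Omega\cG$ is 1-connected by \eqref{eq:pi}. By (A2), $\Omega f$ and $Pf$ extend to morphisms $\phi\colon\Omega\cG\to\Omega\cH$ and $\psi\colon P\cG\to P\cH$. We have $\tau\phi=\psi\tau$, since this holds for the germs. By Lemma \ref{lem:action}\,b), $(\phi,\psi)$ is a morphism of crossed modules. The composite
\[
\cG\xrightarrow{\ \varepsilon^{-1}\ }\cG^\flat\xrightarrow{(\phi,\psi)}\cH^\flat\xrightarrow{\ \varepsilon\ }\cH
\]
has germ $f$ by Lemma \ref{lem:type}.

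If $F$ is any morphism with germ $f$, then $F^\flat=(\phi,\psi)$, because $\Omega\cG$ and $P\cG$ are connected. By Theorem \ref{thm:strict}\,b), $F$ is 2-isomorphic to the composite above.

A 2-automorphism of $F$ is monoidal, so it is the identity at the unit. By Lemma \ref{lem:rigid}\,a), its pull-back to the connected manifold $P\cG$ is the identity. Since $\ev\colon P\cG\to\cG$ is locally essentially surjective, the 2-automorphism is trivial.
\end{proof}

Together with Theorem \ref{thm:third} this gives the following.

\begin{corollary}\label{cor:equiv}
The functor $\germ$ is an equivalence from the bicategory of 2-connected \'etale Lie 2-groups to the category of Lie group germs, with inverse $\Pi_2$.
\end{corollary}

Simple connectedness would not suffice for uniqueness, and we can say exactly by how much it fails. The group $K_U=\ker(N_U\to P_U)$ is discrete, hence central and fixed by $P_U$.

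\begin{corollary}
Up to equivalences inducing the identity of $U$, the 1-connected \'etale Lie 2-groups with germ $U$ correspond bijectively to the subgroups $\Lambda\subseteq K_U$, via $\Lambda\mapsto[N_U/\Lambda\to P_U]$. This 2-group has second homotopy group $\Lambda$ and isotropy groups $K_U/\Lambda$. In particular, exactly one of them has trivial isotropy.
\end{corollary}

\begin{proof}
The listed crossed modules are of type $U$, and \eqref{eq:pi} gives their homotopy groups. If $\cH$ is 1-connected with germ $U$, then $P\cH=P_U$, and $\Omega\cH$ is connected with germ $\Omega U$. So $\Omega\cH=N_U/\Lambda$ with $\Lambda\subseteq K_U$, and $\cH\simeq[N_U/\Lambda\to P_U]$ by Lemma \ref{lem:action}\,b) and Theorem \ref{thm:strict}. Theorem \ref{thm:second} gives an essentially unique morphism $\Pi_2(U)\to\cH$ with germ $\id_U$. Its kernel on the isotropy group of the unit is $\Lambda$, so $\cH$ determines $\Lambda$.
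\end{proof}

\subsection{The Lie correspondence for locally exponential Lie algebras}

Call an \'etale Lie 2-group \emph{locally exponential} if its germ is isomorphic to an exponential one.

\begin{theorem}
The functor $L$ is an equivalence from the bicategory of 2-connected locally exponential \'etale Lie 2-groups to the category of locally exponential Lie algebras.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:equiv}, we only need that $L$ is fully faithful on exponential germs. This is standard (cf.\ \cite[\S IV]{Nee06}), and we include the proof. Faithfulness is part of (A4). Let $\psi\colon\fg\to\fg'$ be a continuous homomorphism, and let $\vartheta,\vartheta'$ be the right Maurer--Cartan forms of exponential germs on $\fg$ and $\fg'$.

For small $x$ and any $y$, the curve $t\mapsto\Ad(-t\psi x)\,\psi\,\Ad(tx)y$ has derivative zero. Hence $\psi\Ad(tx)=\Ad(t\psi x)\psi$. Apply the product rule to $(t+s)x=(tx)\cdot(sx)$ as a function of $x$, and differentiate at $s=0$. This gives
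\[
\tfrac{d}{dt}\,\vartheta_{tx}(ty)=\Ad(tx)y .
\]
So $\psi\,\vartheta_{tx}(ty)$ and $\vartheta'_{t\psi x}(t\psi y)$ have the same derivative in $t$, and both vanish at $t=0$. Thus $\psi^*\vartheta'=\psi\circ\vartheta$. For fixed small $y$, the maps $x\mapsto\psi(x\cdot y)$ and $x\mapsto\psi(x)\cdot\psi(y)$ now both have logarithmic derivative $\psi\circ\vartheta$, and they agree at $0$. By (A4), $\psi$ is a morphism of germs.
\end{proof}

\section{Central extensions}\label{sec:ext}

In this section $G$ is a connected Lie group with germ $U$ and Lie algebra $\fg$, and $\fz$ is a Mackey-complete locally convex space. We let $\mu\colon A\to\fz$ be a homomorphism from a discrete abelian group and put $\cZ=[A\to\fz]$. For a continuous cocycle $\omega\colon\fg\times\fg\to\fz$, let $\omega^l$ be the associated closed left-invariant 2-form. Integrating it over spheres gives $\per_\omega\colon\pi_2(G)\to\fz$.

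Following \cite[\S2.2]{WZ}, an \emph{extension} is a sequence of Lie 2-groups $\cZ\xrightarrow{i}\cE\xrightarrow{q}G$ with trivial composite in which $q$ is a principal $\cZ$-2-bundle. It is \emph{central} if the conjugation action on $\cZ$ is trivial. By local triviality, $\cE$ is connected and \'etale, $q$ has local sections, and $i$ identifies $\cZ(S)$ with the full subgroupoid of those $x\in\cE(S)$ with $q(x)=e$. For a central extension, $L(\cE)$ is a topologically split central extension of $\fg$ by $\fz$. This defines the differentiation map
\[
D\colon\Ext(G,\cZ)\to H^2_c(\fg,\fz)
\]
on equivalence classes of central extensions \cite[\S4.1]{WZ}.

\subsection{Strict models}

The construction below uses integrals over triangles and discs, in the manner of \cite{Mic87,Nee02}. Here $P_U$ is the group $PG$ of smooth paths starting at $e$. The group $N_U$ is the universal cover of the identity component of the loop group $\Omega G$. We write $n\mapsto\bar n$ for the covering map, whose kernel is $\pi_1(\Omega G)\cong\pi_2(G)$.

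Fix $\omega$. For $\gamma,\eta\in PG$, let $c(\gamma,\eta)$ be the integral of $\omega^l$ over the triangle
\[
\Delta=\{1\ge s\ge t\ge0\}\to G,\qquad(s,t)\mapsto\gamma(s)\eta(t),
\]
whose boundary is $\gamma+\gamma(1)\eta-\gamma\eta$. The map $c$ is smooth by (A5), and $c(\gamma,e)=c(e,\eta)=0$. Stokes' theorem for $\gamma(r)\eta(s)\zeta(t)$ on $\{1\ge r\ge s\ge t\ge0\}$ shows that $c$ is a group cocycle. Let $\wh P$ be the contractible Lie group $\fz\times PG$ with product
\[
(z,\gamma)(w,\eta)=(z+w+c(\gamma,\eta),\gamma\eta).
\]

For a smooth family $\gamma_\bullet=(\gamma_r)_{r\in I}$ in $PG$ with fixed endpoint, let $\area(\gamma_\bullet)$ be the integral of $\omega^l$ over $(r,t)\mapsto\gamma_r(t)$. Stokes' theorem on $I\times\Delta$ gives, for two such families,
\begin{equation}\label{eq:prism}
c(\gamma_1,\eta_1)-c(\gamma_0,\eta_0)=\area(\gamma_\bullet)+\area(\eta_\bullet)-\area(\gamma_\bullet\eta_\bullet).
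\end{equation}
On families of loops, $\area$ is the line integral of the closed 1-form on $\Omega G$ obtained by integrating $\omega^l$ along $I$. If $n\in N_U$ is represented by a family $n_\bullet$ from $e$ to $\bar n$, then $\area(n):=\area(n_\bullet)$ is therefore well defined and smooth in $n$. We choose the sign of the identification $\pi_1(\Omega G)\cong\pi_2(G)$ so that $\area$ restricts to $\per_\omega$.

\begin{lemma}\label{lem:model}
Let $\wh P$ act on $N_U$ through $PG$. Then
\[
\tau_\omega\colon N_U\to\wh P,\qquad n\mapsto(-\area(n),\bar n),
\]
is a crossed module, and Lemma \ref{lem:slice} applies to it with $\wh\sigma(z,u)=(z,\sigma(u))$. The resulting germ $\wh U$ is a central extension of $U$ by $\fz$ with Lie algebra $\fz\oplus_\omega\fg$.
\end{lemma}

\begin{proof}
By \eqref{eq:prism}, $c(\bar n,\bar n')=\area(n)+\area(n')-\area(nn')$, so $\tau_\omega$ is a homomorphism. Again by \eqref{eq:prism},
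\[
c(\gamma,\bar n)-\area(n)=-\area(\gamma n_\bullet)=c(\gamma\bar n\gamma^{-1},\gamma)-\area(\gamma.n).
\]
This says that $(z,\gamma)\tau_\omega(n)=\tau_\omega(\gamma.n)(z,\gamma)$. The second crossed module identity is that of $N_U\to PG$. The hypothesis of Lemma \ref{lem:slice} follows from \eqref{eq:split}.

For $u,v$ near $e$, let $n$ near $1$ satisfy $\bar n\,\sigma(uv)=\sigma(u)\sigma(v)$, and represent it by a small family $n_\bullet$. By \eqref{eq:prism}, the product in $\wh U$ is $(z,u)(w,v)=(z+w+f_\omega(u,v),uv)$, where
\[
f_\omega(u,v)=c(\sigma(u),\sigma(v))+\area(n_\bullet\,\sigma(uv)).
\]
This is the integral of $\omega^l$ over a chain in the convex chart with boundary $\sigma(u)+u\sigma(v)-\sigma(uv)$. The primitive $\beta_x(y)=\int_0^1t\,\omega^l_{tx}(x,y)\,dt$ of $\omega^l$ vanishes along rays, so $f_\omega(u,v)=\int_{u\sigma(v)}\beta$. The mixed second derivative of this function at $(e,e)$ is $\frac12\omega$. Antisymmetrizing it gives the Lie algebra cocycle $\omega$.
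\end{proof}

\begin{lemma}\label{lem:isext}
Let $\tau\colon N\to\wh P$ be a crossed module with the same germ as $\tau_\omega$, in which $\fz$ acts trivially on $N$. Suppose that $N\to PG$ has image $\Omega G$ and kernel $A$, and that $\tau|_A=\mu$. Then $(z,\gamma)\mapsto\gamma(1)$ makes $[N\to\wh P]$ a central extension of $G$ by $\cZ$, and $D$ maps it to $[\omega]$.
\end{lemma}

\begin{proof}
The map $N\to\Omega G$ is a covering with kernel $A$. If $s\colon W\to PG$ is a local section of the evaluation map, then $(z,g)\mapsto(z,s(g))$ therefore defines a $\cZ$-equivariant weak equivalence from $\cZ\times W$ to the part of $[N\to\wh P]$ over $W$. The discrete group $A$ is fixed by the connected group $\wh P$. It is central in $N$, because $\tau(A)\subseteq\fz$ acts trivially. So $A\times\fz$ is central in $N\rtimes\wh P$. The last claim follows from Lemma \ref{lem:model}.
\end{proof}

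\begin{lemma}\label{lem:localext}
If $\cE$ is a central extension of $G$ by $\cZ$ with $D(\cE)=[\omega]$, then $\germ(\cE)\cong\wh U$ as extensions of $U$ by $\fz$.
\end{lemma}

\begin{proof}
The morphism $\germ(\cE)\to U$ has a smooth section, and its kernel is the germ of $\fz$. This kernel is central by (A4), since $\fz$ is central in $L(\cE)$. Hence $\germ(\cE)$ is given by the germ of a smooth normalized cocycle $f\colon U\times U\to\fz$.

Let $W$ be the extension of germs defined by $f-f_\omega$. Its Lie algebra extension is trivial, so there is a continuous homomorphism $\rho\colon L(W)\to\fz$ which is the identity on $\fz$. The form $\rho^l$ is closed, so by (A5) we have $\rho^l=dh$ near the identity, with $h(0,e)=0$. Left invariance gives $h(ww')=h(w)+h(w')$, and $h(z,e)=z$. Thus
\[
(f-f_\omega)(u,v)=h(0,u)+h(0,v)-h(0,uv)
\]
is a coboundary.
\end{proof}

\subsection{The classification for simply connected groups}

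Let $G$ be 1-connected, so that $\Omega G$ is connected. The canonical map $P\fz\to P\cZ$ is an isomorphism, since both groups are 1-connected and it is the identity on germs. Hence
\[
\Omega\cZ=\{(\zeta,\alpha)\in P\fz\times A:\zeta(1)=\mu(\alpha)\},\qquad\pi_0(\Omega\cZ)=A.
\]
For a central extension $\cE$, the sheaf represented by $\Omega\cZ$ is the kernel of $\Omega q\colon\Omega\cE\to\Omega G$. The germ of $\Omega q$ has a smooth section, because that of $q$ has one. So $\Omega q$ is a principal $\Omega\cZ$-bundle. Let
\[
\partial_\cE\colon\pi_2(G)=\pi_1(\Omega G)\to\pi_0(\Omega\cZ)=A
\]
be its connecting homomorphism: lift a loop to a path starting at $1$ and take the component of the endpoint. By Theorem \ref{thm:strict}\,b), $\partial_\cE$ depends only on the equivalence class of $\cE$.

\begin{theorem}\label{thm:ext}
The map $\cE\mapsto(D(\cE),-\partial_\cE)$ is a bijection from $\Ext(G,\cZ)$ to the set of pairs $([\omega],\chi)\in H^2_c(\fg,\fz)\times\Hom(\pi_2(G),A)$ with $\mu\circ\chi=\per_\omega$.
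\end{theorem}

\begin{proof}
\emph{Every such pair occurs.} Given $\omega$ and $\chi$, put
\[
N_\chi=(A\times N_U)/\{(\chi(k),k):k\in\pi_2(G)\},\qquad\tau[\alpha,n]=(\mu(\alpha)-\area(n),\bar n)\in\wh P.
\]
The map $\tau$ is well defined since $\mu\circ\chi=\per_\omega$. Let $\wh P$ act trivially on $A$. By Lemmas \ref{lem:model} and \ref{lem:isext}, $\cE(\omega,\chi)=[N_\chi\to\wh P]$ is a central extension which $D$ maps to $[\omega]$.

Let $k\in\pi_1(\Omega G)$ be represented by a smooth family $k_\bullet$, and let $\tilde k_r\in N_U$ be its lift with $\tilde k_0=1$. For each $r$, the path
\[
t\mapsto\bigl(-t\area(\tilde k_r),\ s\mapsto k_r(ts)\bigr)\in\wh P
\]
runs from $1$ to $\tau[0,\tilde k_r]$. Together with the arrow $[0,\tilde k_r]$ it is an element of $\Omega\cE(\omega,\chi)$ over $k_r$, which depends smoothly on $r$. For $r=1$ the path lies in $\fz$ and the arrow is $[0,k]=[-\chi(k),1]$. Thus $\partial_{\cE(\omega,\chi)}=-\chi$.

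\emph{Only such pairs occur.} Let $D(\cE)=[\omega]$ and identify $\germ(\cE)$ with $\wh U$ by Lemma \ref{lem:localext}. Write $\tau\colon N\to Q$ for the crossed module $N_{\wh U}\to P_{\wh U}$. By (A2) we have $P\cE=Q$, and there is a morphism $\phi\colon N\to\Omega\cE$ over $Q$ which is the identity on germs. The maps $P\fz\hookrightarrow Q\to PG$ and $\varpi=\Omega q\circ\phi\colon N\to\Omega G$ are determined by their germs, so they depend only on $\omega$.

The morphism $\varpi$ is surjective and has local sections, so it is a fiber bundle. For $n\in\ker\varpi$, a path from $1$ to $n$ projects to a loop in $\Omega G$. Its class $k(n)\in\pi_2(G)$ is well defined because $N$ is 1-connected, and every class arises in this way. By the definition of $\partial_\cE$,
\begin{equation}\label{eq:kernel}
\phi(n)=\bigl(\tau(n),\,\partial_\cE(k(n))\bigr)\in\Omega\cZ\qquad(n\in\ker\varpi).
\end{equation}
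In particular $\mu(\partial_\cE(k(n)))=\tau(n)(1)$. So $\mu\circ\partial_\cE$ depends only on $\omega$, and not on $A$, $\mu$ or $\cE$. We may thus compute it for $A=\pi_2(G)$, $\mu=\per_\omega$ and $\cE=\cE(\omega,\id)$. This gives $\mu\circ\partial_\cE=-\per_\omega$.

\emph{The pair determines the extension.} We keep the notation of the previous step. Since $\fz$ is central in $\wh U$, the connected group $P\fz$ acts trivially on the germ of $N$, and hence on $N$. By Lemma \ref{lem:action}\,b) it acts trivially on $\phi(N)$. The second crossed module identity then shows that $\Omega\cZ$ commutes with $\phi(N)$. Therefore
\[
\Omega\cZ\times N\to\Omega\cE,\qquad(w,n)\mapsto w^{-1}\phi(n),
\]
is a homomorphism. It is surjective because $\varpi$ is, and its kernel is $\{(\phi(n),n):n\in\ker\varpi\}$. By \eqref{eq:kernel}, this kernel depends only on $\omega$ and $\partial_\cE$.

If $\cE'$ has the same invariants, we obtain an isomorphism of groups $\Omega\cE\to\Omega\cE'$ over $Q$. It is the identity on $\Omega\cZ$ and on germs, so it is a diffeomorphism. By Lemma \ref{lem:action}\,b), it defines an isomorphism $\cE^\flat\to\cE'^\flat$ which commutes with the maps from $\cZ^\flat$ and to $G^\flat$. Theorem \ref{thm:strict} turns it into an equivalence of extensions.
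\end{proof}

\begin{remark}
The existence theorem of \cite{WZ} is the case $A=\pi_2(G)$, $\mu=\per_\omega$, $\chi=\id$. In general, each non-empty fiber of $D$ is a torsor under $\Hom(\pi_2(G),\ker\mu)$. If $A$ is a discrete subgroup of $\fz$, we recover Neeb's criterion $\per_\omega(\pi_2(G))\subseteq A$ from \cite{Nee02}. For cocycles that are smooth only near the identity, a corresponding universal property of $\per_\omega$ was proved in \cite[\S1]{Woc11}.
\end{remark}

\subsection{Groups that are not simply connected}

Now let $G$ be only connected, with universal covering group $\wt G$. The adjoint action of $\wh U$ on $\wh\fg=\fz\oplus_\omega\fg$ is trivial on $\fz$. By (A2), it defines a homomorphism $\wh{\Ad}\colon\wt G\to\Aut(\wh\fg)$. Its restriction to $\pi_1(G)$ is, besides the periods, the second obstruction in Neeb's theory \cite{Nee02}. It turns out to be the only one for 2-groups. Let $\Gamma_\omega$ be the group $\per_\omega(\pi_2(G))$ with the discrete topology.

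\begin{theorem}\label{thm:flux}
The following are equivalent.
\begin{itemize}
\item[i)] The class $[\omega]$ comes from a central extension of $G$ by $[A\to\fz]$ for some discrete $A$.
\item[ii)] The class $[\omega]$ comes from a central extension of $G$ by $[\Gamma_\omega\hookrightarrow\fz]$.
\item[iii)] The homomorphism $\wh{\Ad}$ is trivial on $\pi_1(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly ii) implies i). Let $\cE$ be as in i). By Remark \ref{rem:conj} and Lemma \ref{lem:localext}, $P\cE$ acts on $\wh\fg$. This action is the composite of the surjection $P\cE\to PG\to\wt G$ with $\wh{\Ad}$, since that holds near $1$. Suppose that $p\in P\cE$ maps to an element of $\pi_1(G)$. Then $\ev(p)\cong i(z)$ for some $z\in\fz$. After multiplying $p$ by a path in $\fz$, we may assume that $p\in\tau(\Omega\cE)$. Then $p$ acts trivially by Remark \ref{rem:conj}, which proves iii).

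Assume iii). Let $\wh\Omega\subseteq\wh P$ be the preimage of $\Omega G$, and let $R$ be the normal subgroup $\tau_\omega(N_U)$. As before, $\wh P$ acts on $\wh\fg$ through $\wh{\Ad}$. So each $\lambda\in\wh\Omega$ acts trivially on $\wh\fg$, and by (A4) on the germ $\wh U$. This means that
\begin{equation}\label{eq:comm}
p\lambda p^{-1}=\tau_\omega(n_\lambda(p))\,\lambda\quad\text{for }p\text{ near }1,
\end{equation}
where $n_\lambda$ is smooth and $n_\lambda(1)=1$. As $\wh P$ is connected, $\wh\Omega/R$ is central in $\wh P/R$, and in particular abelian. Its subgroup $\fz R/R\cong\fz/\Gamma_\omega$ is divisible, so it has a complement $N/R$. Then $N$ is normal in $\wh P$, it maps onto $\Omega G$, and $N\cap\fz=\Gamma_\omega$.

Conjugation by any element of $\wh P$ induces a smooth automorphism of $N_U$. By (A1), $N$ is thus a Lie group such that $\tau_\omega\colon N_U\to N$ is an isomorphism on germs. The conjugation action of $\wh P$ on $N$ is smooth by \eqref{eq:comm} and Lemma \ref{lem:action}\,a). Lemma \ref{lem:isext}, applied to the inclusion $N\to\wh P$, gives ii).
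\end{proof}

\appendix
\section{Appendix: Facts from locally convex calculus}

We state the standard results used above. General references are \cite{Nee06} and \cite{GN26}. Only (A5) involves completeness, and it is used only in Section \ref{sec:ext}.

\begin{itemize}
\item[(A1)] \emph{Local description of Lie groups} (\cite[III.1.9, Prop.~18]{Bou}, \cite[Thm.~II.2.1]{Nee06}). Let $W$ be a local Lie group and $\Gamma$ a group. Let $\kappa\colon W\to\Gamma$ be injective and multiplicative near the identity. Suppose that, for each $g$ in a symmetric generating set of $\Gamma$, there is a smooth germ $c_g$ with $g\kappa(w)g^{-1}=\kappa(c_g(w))$. Then $\Gamma$ has a unique Lie group structure for which $\kappa$ is an isomorphism of germs.

\item[(A2)] \emph{Monodromy principle} (\cite[Cor.~A2.26]{HM}). Let $W$ be a connected symmetric open identity neighborhood in a 1-connected Lie group $P$. Let $h$ be a map from $W$ to a group with $h(uv)=h(u)h(v)$ whenever $u,v,uv\in W$. Then $h$ extends uniquely to a homomorphism on $P$. If the target is a Lie group and $h$ is smooth, so is the extension.

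\item[(A3)] \emph{Mapping spaces} (see also \cite{AS15}). If $V$ is open in a locally convex space $E$, then $C^\infty(I,V)$ is open in $C^\infty(I,E)$. A map $M\to C^\infty(I,V)$ is smooth if and only if the associated map $M\times I\to V$ is. In particular, composition with a smooth map $V\to V'$ is smooth.

\item[(A4)] \emph{Logarithmic derivatives.} In a local Lie group, $\Ad(u)y$ is smooth in $(u,y)$ for $u$ near $e$. Each $\Ad(u)$ is a topological automorphism of the Lie algebra, and the derivative of $\Ad$ at $e$ is the bracket. The right logarithmic derivative $\delta f=df\cdot f^{-1}$ of maps with values near $e$ satisfies $\delta(fg)=\delta f+\Ad(f)\,\delta g$. On a connected domain, $f$ is therefore determined by $\delta f$ and one value. In particular, a morphism of germs is determined by its derivative at $e$.

\item[(A5)] \emph{Integration} (\cite{Nee02}, \cite[Appendix A]{WZ}). Let $\fz$ be Mackey-complete. Integrals of smooth $\fz$-valued forms over smooth simplices and cubes exist, depend smoothly on parameters and satisfy Stokes' theorem. Closed $\fz$-valued forms of positive degree on convex open sets are exact, and so are closed 1-forms on 1-connected manifolds.
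\end{itemize}

\end{document}
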